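\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\im}{Im}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\oo{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\tL{\widetilde{\Lambda}}

\begin{document}
\title{Rigid elliptic curves of minimal degree on manifolds of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general polarized hyper-K\"ahler manifold of $K3^{[n]}$-type, of any dimension, degree and divisibility, contains elliptic curves in its minimal curve class. Their moduli space has a generically reduced component of dimension one, the dimension predicted by Nesterov and Oberdieck. The proof extends a relation between double EPW sextics and double EPW cubes to all polarization types, and combines it with a construction of smooth rigid curves on the product of a K3 surface and an elliptic curve.
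\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex hyper-K\"ahler manifold of $K3^{[n]}$-type, $n\geq 2$, and let $H$ be a primitive polarization on $X$. The Beauville--Bogomolov--Fujiki (BBF) form identifies $H_2(X,\ZZ)$ with the dual lattice of $H^2(X,\ZZ)$, and we set
$$\beta_X:=H/\operatorname{div}(H)\in H_2(X,\ZZ).$$
When $X$ has Picard number $1$, the class of any curve on $X$ is a multiple of $\beta_X$. The moduli space $M_{1,0}(X,\beta_X)$ of \emph{elliptic curves of minimal degree} parametrizes maps $f\colon E\to X$, where $E$ is a smooth curve of genus $1$ and $f_*[E]=\beta_X$. The $j$-invariant of $E$ defines a morphism
$$j\colon M_{1,0}(X,\beta_X)\to \mathbb A^1.$$

Nesterov and Oberdieck conjectured that $M_{1,0}(X,\beta_X)$ has pure dimension $1$ for very general $(X,H)$ \cite[Conjecture 1.1]{NO}. They proved this for Fano varieties of lines on cubic fourfolds \cite[Theorem 1.3]{NO}. G.~Kapustka, M.~Kapustka and Mongardi proved it for double EPW sextics and double EPW cubes \cite[Theorem 1.2]{KKM}. In these three cases the curves are found in an explicit projective model of $X$.

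For most polarization types no such model is available, and the first question is whether the moduli space has any points. On a K3 surface it has, by \cite{MM,Ch}. In higher dimension the analogy with K3 surfaces is not always reliable: rational curves of class $\beta_X$ sweep out a divisor in most cases \cite{CMP}, but not in all \cite{OSY}. Our main result is that for elliptic curves there are no exceptions.

We call a non-constant map $f\colon E\to X$ \emph{rigid} if $h^0(E,f^*T_X)=1$. This means that, with $E$ fixed, the only first order deformations of $f$ come from translations.

\begin{thm}\label{thm:main}
Let $(X,H)$ be a general member of any component of the moduli space of polarized hyper-K\"ahler manifolds of $K3^{[n]}$-type, $n\geq 2$. Then a general elliptic curve admits a rigid map to $X$ of class $\beta_X$. In particular, $M_{1,0}(X,\beta_X)$ has a generically reduced irreducible component of dimension $1$ on which $j$ is not constant.
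\end{thm}

\noindent Thus a component of the predicted dimension exists in every dimension, degree and divisibility. We do not exclude further components of larger dimension, so the theorem does not settle the purity statement in \cite[Conjecture 1.1]{NO}.

The curves of Theorem \ref{thm:main} are first constructed on a manifold which usually has smaller dimension than $X$. Recall that $H^2(X,\ZZ)$ is the orthogonal complement of a vector $v$ of square $2n-2$ in a Hodge structure $\tL(X)$ on the Mukai lattice \cite[Section 9]{Ma}. We call $X$ and $Y$ \emph{partners} if $\tL(X)$ and $\tL(Y)$ are Hodge isometric. The rigid maps form an open subset of $M_{1,0}(X,\beta_X)$ which is smooth of pure dimension $1$ (Lemma \ref{lem:smooth}). We denote by $Z(X)$ its smooth projective model, which may be disconnected.

\begin{thm}\label{thm:partners}
Let $(X,H)$ be a very general polarized manifold of $K3^{[n]}$-type and let $Y$ be a partner of $X$ of $K3^{[n']}$-type, where $n,n'\geq 2$. Then $Z(X)$ and $Z(Y)$ are isomorphic over the $j$-line.
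\end{thm}

The double EPW sextic and the double EPW cube of a very general Lagrangian are partners, since both are moduli spaces of stable objects in the same K3 category, see \cite[Proposition 5.17]{PPZ} and \cite[Corollary 1.3]{KKM}. For this pair, an isomorphism of the reduced moduli spaces was found in \cite{KKM} through an incidence correspondence. That result is the model for Theorem \ref{thm:partners}, whose proof shows that such an isomorphism does have a categorical source.

The second ingredient is an existence result for curves on a threefold.

\begin{thm}\label{thm:threefold}
Let $g,m\geq 2$, let $(S,L)$ be a general primitively polarized K3 surface of genus $g$, and let $E$ be a general elliptic curve. For each $1\leq\gamma\leq\min(g,m)$, there is a smooth connected curve $\Gamma\subset S\times E$ of genus $\gamma$ and class $(L,m[E])$ such that $h^0(N_{\Gamma/S\times E})=1$.
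\end{thm}

The range of $\gamma$ is exactly what we need. Let $N\subset\tL(X)$ be the saturation of $\ZZ v+\ZZ H$. It is an even positive definite lattice of rank $2$, so by Gauss reduction it has a basis with Gram matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}2m-2&k\\ k&2g-2\end{pmatrix},\qquad 0\leq k<m,\quad 2\leq m\leq g.
\end{equation}
A curve of genus $k+1$ from Theorem \ref{thm:threefold} gives a rigid map $E\to S^{[m]}$, and this map deforms to a partner of $X$. Keeping track of the choices in the construction, we obtain a bound which is at least exponential in $k$.

\begin{cor}\label{cor:count}
For $(X,H)$ as in Theorem \ref{thm:main}, the number of rigid elliptic curves of minimal degree on $X$ with a given general $j$-invariant is at least
$$2^k\binom{g}{k+1}\binom{m-1}{k}.$$
\end{cor}

Several ideas that we use come from earlier work. Curves on $S\times E$ are related to maps $E\to S^{[m]}$ in \cite{OP,NO}, and maps to other moduli spaces of sheaves are treated as objects on $S\times E$ in \cite{Ne}. Fourier--Mukai transforms along $E$ are applied to curve counting in \cite{OS}. Lemma \ref{lem:key} is close to the Positivity Lemma of \cite{BM1}, and induction over the bases of a rank $2$ lattice of Mukai vectors appears in \cite{LLPZ}. Covers of $\PP^1$ by curves on K3 surfaces are studied in \cite{CK}, and the resulting rational curves on Hilbert schemes are deformed in \cite{CMP}. Here we need covers of an elliptic curve, which have to be both rigid and embedded in $S\times E$.

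In Section \ref{sec:prel} we fix notation for periods and show that rigid maps deform. Section \ref{sec:partners} contains the proof of Theorem \ref{thm:partners}. In Section \ref{sec:curves} we construct the curves on $S\times E$ and prove Theorem \ref{thm:threefold}. Theorem \ref{thm:main} and Corollary \ref{cor:count} are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

\subsection{Periods}
Let $\tL=U^4\oplus E_8(-1)^2$ be the Mukai lattice. We use the following form of the Torelli theorem, see \cite[Theorems 1.3, 1.10, 9.8 and Corollary 9.5]{Ma}. A manifold $X$ of $K3^{[n]}$-type carries a deformation invariant $O(\tL)$-orbit of primitive embeddings $H^2(X,\ZZ)\subset\tL$. We get $\tL(X)$ by declaring a generator $v$ of the orthogonal complement to be of type $(1,1)$. A polarized manifold $(X,H)$ is determined by the triple $(\tL(X),\ZZ v,\ZZ H)$, and the period map embeds each component of the moduli space as a Zariski open subset of an arithmetic quotient of the period domain.

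Fix a primitive positive definite sublattice $N\subset\tL$ of rank $2$. The primitive embedding of $N$ is unique up to $O(\tL)$ by \cite[Theorem 1.14.4]{Ni}. Since $N$ embeds primitively in $U^2$, the lattice $N^\perp$ contains a copy of $U$. Set
$$\Omega_N:=\{[x]\in\PP(N^\perp\otimes\CC)\mid\ (x,x)=0,\ (x,\bar x)>0\},$$
and let $\mathbb D_N$ be the quotient of $\Omega_N$ by the group of isometries of $\tL$ which fix $N$ pointwise. The isometry acting by $-1$ on $U\subset N^\perp$ and trivially on $U^\perp$ exchanges the two components of $\Omega_N$. Hence $\mathbb D_N$ is an irreducible quasi-projective variety of dimension $20$.

For a primitive vector $a\in N$, let $h_a$ be a generator of $N\cap a^\perp$. For $x$ in a dense Zariski open subset of $\mathbb D_N$, there is a unique polarized manifold $X_a(x)$ whose triple is $((\tL,x),\ZZ a,\ZZ h_a)$. It has dimension $a^2+2$. The map $x\mapsto X_a(x)$ dominates a component of the moduli space, and every component arises from some pair $(N,a)$. Since $\tL$ is unimodular,
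\begin{equation}\label{eq:beta}
H_2(X_a(x),\ZZ)=\tL/\ZZ a,\qquad \ZZ\beta_{X_a(x)}=N/\ZZ a.
\end{equation}
For very general $x$, the partners of $X_a(x)$ are the manifolds $X_b(x)$ with $b\in N$ primitive.

\subsection{Rigid maps}
For a hyper-K\"ahler manifold $X$ and a non-zero curve class $\beta$, let $\Def(X,\beta)\subset\Def(X)$ be the locus where $\beta$ remains a Hodge class. By the local Torelli theorem, it is a smooth hypersurface.

\begin{lem}\label{lem:deform}
Let $f\colon E\to X$ be a rigid map of class $\beta$ from an elliptic curve to a hyper-K\"ahler manifold. Then $f$ extends to a family of rigid maps over $\Def(X,\beta)\times\Def(E)$.
\end{lem}
\begin{proof}
Set $B=\Def(X)\times\Def(E)$. As $\deg f^*T_X=0$, we have $h^1(f^*T_X)=h^0(f^*T_X)=1$. The germ at $f$ of the relative space of maps is therefore cut out by one equation in $B\times\CC$. Choose a point $e\in E$ where $df\neq0$ as the origin, and impose that the origin is mapped to a fixed local hypersurface of the universal deformation of $X$, transversal to $df(T_eE)$. We obtain a germ $M$ of dimension at least $\dim B-1$.

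The space $H^0(f^*T_X)$ is spanned by the infinitesimal translation, which does not satisfy the imposed condition. So $M\to B$ is unramified, and is a closed embedding of germs. Its image lies in the smooth hypersurface $\Def(X,\beta)\times\Def(E)$, and hence is equal to it. The nearby maps are rigid by semicontinuity.
\end{proof}

\begin{lem}\label{lem:smooth}
The rigid maps form an open subset of $M_{1,0}(X,\beta_X)$. It is smooth of pure dimension $1$, and $j$ has finite fibers on it.
\end{lem}
\begin{proof}
Since $\beta_X$ is primitive, a map $f$ of this class is birational onto its image and has no automorphisms. Openness follows from semicontinuity. Let $N_f=f^*T_X/T_E$. If $f$ is rigid, the exact sequence
$$0\to H^0(T_E)\to H^0(f^*T_X)\to H^0(N_f)\to H^1(T_E)$$
shows that the tangent space $H^0(N_f)$ injects into that of $\Def(E)$. On the other hand, $f$ deforms over $\Def(E)$ by Lemma \ref{lem:deform}. So the germ of the moduli space at $f$ is isomorphic to $\Def(E)$.
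\end{proof}

\section{Partners}\label{sec:partners}

In this section we compare elliptic curves on $X_a(x)$ and $X_b(x)$. We do this first on a Zariski dense set of periods, for which both manifolds are moduli spaces of stable objects on one twisted K3 surface.

\begin{lem}\label{lem:dense}
There is a Zariski dense set of $x\in\mathbb D_N$ for which the lattice of integral $(1,1)$-classes in $(\tL,x)$ is an orthogonal sum $N\oplus\ZZ\xi$ with $\xi^2<-2$, and contains a non-zero isotropic vector.
\end{lem}
\begin{proof}
Fix $0\neq c\in N$. For each $l\geq2$, choose a primitive vector $\xi_l\in U\subset N^\perp$ of square $-l^2c^2$. The sublattice $N\oplus\ZZ\xi_l\subset U^\perp\oplus U=\tL$ is primitive, and $lc+\xi_l$ is isotropic. Hence a very general point of the divisor $\xi_l^\perp$ has the required property. These divisors have distinct images in $\mathbb D_N$, because the discriminants of $N\oplus\ZZ\xi_l$ are distinct. Their very general points are therefore Zariski dense.
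\end{proof}

Let us fix such a period $x$. Because of the isotropic vector, $(\tL,x)$ is the Mukai Hodge structure of a projective twisted K3 surface $(S,\alpha)$, see \cite[Section 2]{H2}. Choose an orthonormal basis $n_1,n_2$ of $N\otimes\mathbb R$ and set
$$\mathcal Z(y):=(y,n_1+\sqrt{-1}\,n_2).$$
No algebraic class of square $-2$ is in the kernel of $\mathcal Z$. So for one of the two orientations of the basis, $\mathcal Z$ is the central charge of a stability condition $\sigma$ in the distinguished component of the space of stability conditions on $D^b(S,\alpha)$ \cite{Br,HMS}. Since $\mathcal Z(\xi)=0$, we have:
\begin{equation}\label{eq:discrete}
\text{the central charge of every object lies in the lattice }\mathcal Z(N)\subset\CC.
\end{equation}

In particular, for primitive $a\in N$, every $\sigma$-semistable object with Mukai vector $a$ is stable. By \cite{Y}, \cite[Theorems 1.3 and 6.10]{BM1} and \cite[Section 3]{BM2}, the moduli space $M_\sigma(a)$ is then a projective hyper-K\"ahler manifold, deformation equivalent to a Hilbert scheme of points on a K3 surface. The Mukai homomorphism $\theta\colon a^\perp\to H^2(M_\sigma(a),\ZZ)$ is a Hodge isometry which identifies $\tL(M_\sigma(a))$ with $(\tL,x)$. The ample class attached to $\sigma$ is proportional to $\theta(h_a)$. Thus
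$$M_\sigma(a)\cong X_a(x).$$

Let $E$ be an elliptic curve. For an object $\cF\in D^b(S\times E,\alpha)$, we denote by $\Phi_\cF\colon D^b(E)\to D^b(S,\alpha)$ the functor with kernel $\cF$, and we write $\cF_e=\Phi_\cF(\oo_e)$ for $e\in E$. Since the Brauer group of $E$ is trivial, any map $f\colon E\to M_\sigma(a)$ is induced by such an object, unique up to even shifts and twists by $\Pic(E)$. The definition of $\theta$ gives
\begin{equation}\label{eq:class}
f_*[E]=\pm v(\Phi_\cF(\oo_E))\quad\text{in }\tL/\ZZ a,
\end{equation}
where $v(-)$ is the Mukai vector.

Let $K=\ZZ[\oo_e]\oplus\ZZ[\oo_E]$ be the numerical Grothendieck group of $E$. We call $\cF$ \emph{minimal} if
\begin{enumerate}
\item the objects $\cF_e$, $e\in E$, are $\sigma$-stable of the same phase;
\item the map $\iota_\cF:=v\circ\Phi_\cF$ is an isomorphism from $K$ onto $N$.
\end{enumerate}
By \eqref{eq:beta} and \eqref{eq:class}, the maps $E\to M_\sigma(a)$ of minimal degree are exactly those induced by minimal objects with $v(\cF_e)=a$.

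\begin{lem}\label{lem:key}
Let $\cF$ be minimal and let $\phi_0$ be the phase of the objects $\cF_e$. For every line bundle $P$ on $E$, the object $\Phi_\cF(P)$ is $\sigma$-stable, with phase in $(\phi_0-1,\phi_0)$.
\end{lem}
\begin{proof}
After rotating and rescaling $\sigma$, we may assume that $\phi_0=1$ and $\im\mathcal Z(N)=\ZZ$. As $[\oo_e]$ and $[P]$ form a basis of $K$, we have $\im\mathcal Z(\Phi_\cF(P))=\pm1$.

Let $A$ be a stable object of phase $\phi$, and consider the perfect complex
$$\mathcal K:=Rp_{E*}R\mathcal Hom(p_S^*A,\cF)$$
on $E$. Its derived fiber at $e$ is $R\Hom(A,\cF_e)$, and $R\Hom(A,\Phi_\cF(P))=R\Gamma(E,\mathcal K\otimes P)$. Since $E$ is a smooth curve, $\mathcal K$ is the direct sum of its shifted cohomology sheaves $\mathcal H^i[-i]$. Note also that the map induced by $\cF$ is not constant, so a given object is isomorphic to $\cF_e$ for only finitely many $e$.

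Suppose that $\phi\geq1$. Then $\Ext^i(A,\cF_e)=0$ for $i<0$ and all $e$. Hence $\mathcal H^i=0$ for $i<0$, and $\mathcal H^0$ is torsion free. Moreover $\Hom(A,\cF_e)=0$ unless $A\cong\cF_e$, so $\mathcal H^0=0$. It follows that $\Hom(A,\Phi_\cF(P))=0$.

Suppose that $\phi\leq0$. By Serre duality, $\Ext^i(A,\cF_e)$ is dual to $\Hom(\cF_e,A[2-i])$. It vanishes for $i\geq2$, and it vanishes for $i=1$ unless $A[1]\cong\cF_e$. Hence $\mathcal H^i=0$ for $i\geq 2$, and $\mathcal H^1$ is torsion. It follows that
$$\Hom(\Phi_\cF(P),A)^\vee=H^2(E,\mathcal K\otimes P)=0.$$

These two vanishings show that all stable factors of $\Phi_\cF(P)$ have phase in $(0,1)$. By \eqref{eq:discrete}, each of them contributes a positive integer to $\im\mathcal Z(\Phi_\cF(P))=\pm1$. So there is exactly one factor.
\end{proof}

\begin{prop}\label{prop:duality}
Let $x$ be as in Lemma \ref{lem:dense} and let $a,b\in N$ be primitive. There is a bijection between the elliptic curves of minimal degree on $M_\sigma(a)$ and those on $M_\sigma(b)$ which preserves the $j$-invariant and rigidity. It induces an isomorphism $Z(M_\sigma(a))\cong Z(M_\sigma(b))$ over the $j$-line.
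\end{prop}
\begin{proof}
Call an isomorphism $\iota\colon K\to N$ \emph{oriented} if $\mathcal Z(\iota[\oo_E])/\mathcal Z(\iota[\oo_e])$ has negative imaginary part. By Lemma \ref{lem:key}, $\iota_\cF$ is oriented for every minimal $\cF$. Choose oriented isomorphisms $\iota_a$ and $\iota_b$ which send $[\oo_e]$ to $a$ and $b$ respectively. Any two choices of $\iota_a$ differ by the action of a line bundle on $K$. Consequently, the elliptic curves of minimal degree on $M_\sigma(a)$ with source isomorphic to $E$ correspond to the orbits of the group
$$G:=\bigl(\Pic^0(E)\rtimes\Aut(E)\bigr)\times\ZZ[2]\subset\Aut D^b(E)$$
on the set of minimal objects with $\iota_\cF=\iota_a$. Here $\Aut(E)$ includes the translations.

Let $\mathsf T$ be the tensor product with $\oo_E(0)$, where $0\in E$ is the origin, and let $\mathsf S$ be the Fourier--Mukai transform given by the normalized Poincar\'e bundle. These autoequivalences normalize $G$, their actions on $K$ generate $SL_2(\ZZ)$, and $\mathsf S^2\cong(-1)^*[-1]$ \cite{Mu}. The functors $\mathsf T^{\pm1}$ fix the skyscraper sheaves. The functors $\mathsf S^{\pm1}$ send them to line bundles of degree $0$, up to a fixed shift. So by Lemma \ref{lem:key}, if $\cF$ is minimal, then the kernels of $\Phi_\cF\circ\mathsf T^{\pm1}$ and $\Phi_\cF\circ\mathsf S^{\pm1}$ are minimal. By induction on the length, the same holds for $\Phi_\cF\circ\Psi$, where $\Psi$ is any word in $\mathsf S^{\pm1}$ and $\mathsf T^{\pm1}$.

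Fix a word $\Psi$ which acts on $K$ as $\iota_a^{-1}\circ\iota_b\in SL_2(\ZZ)$. Composition with $\Psi$ is a bijection from the minimal objects with $\iota_\cF=\iota_a$ to those with $\iota_\cF=\iota_b$, and it respects $G$-orbits. This is the required bijection.

The cohomology sheaves of $Rp_{E*}R\mathcal Hom(\cF,\cF)$ are $\oo_E$, $f^*T_{M_\sigma(a)}$ and $\oo_E$, in degrees $0$, $1$ and $2$. Therefore
$$\dim\Ext^1(\cF,\cF)=1+h^0(E,f^*T_{M_\sigma(a)}).$$
Composition with $\Psi$ is an autoequivalence of $D^b(S\times E,\alpha)$, so it preserves the left hand side. Hence it preserves rigidity.

It remains to see that the bijection is birational. Let $C$ be a component of the curve of rigid maps to $M_\sigma(a)$. Over the geometric generic point of $C$, the universal curve has a rational point and trivial Brauer group. So there is a curve $C'$ dominating $C$, over which the universal curve is an elliptic scheme and the universal map is induced by a family of minimal objects. Applying $\Psi$ relatively over $C'$, we get a morphism from $C'$ to the curve of rigid maps to $M_\sigma(b)$, which agrees on points with our bijection. Thus the bijection has constructible graph. In characteristic $0$, such a bijection between curves is birational.
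\end{proof}

\begin{cor}\label{cor:open}
Let $a,b\in N$ be primitive. There is a dense Zariski open subset of $\mathbb D_N$ on which $Z(X_a(x))$ and $Z(X_b(x))$ are isomorphic over the $j$-line, and on which the degree of $j$ on these curves is constant.
\end{cor}
\begin{proof}
Take an irreducible variety $B$ with a dominant quasi-finite map to $\mathbb D_N$, over which $X_a(x)$ and $X_b(x)$ form polarized families. The relative spaces of rigid maps of minimal degree are of finite type over $B$. After shrinking $B$, the curves $Z(X_a(x))$ and $Z(X_b(x))$ thus form two smooth projective families, possibly empty, which are finite and flat over $\PP^1\times B$.

The scheme of isomorphisms between their fibers which commute with $j$ is of finite type over $B$. Its image in $B$ is constructible, and it is Zariski dense by Lemma \ref{lem:dense} and Proposition \ref{prop:duality}. So it contains a dense open subset.
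\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partners}]
We have $X=X_a(x)$ and $Y=X_b(x)$ for some lattice $N$, primitive vectors $a,b\in N$, and a very general $x\in\mathbb D_N$. There are only countably many vectors $b$, so Corollary \ref{cor:open} applies.
\end{proof}

\section{Rigid curves on $S\times E$}\label{sec:curves}

We obtain covers of $E$ by smoothing some of the nodes of a rational curve on $S$. To get a curve embedded in $S\times E$, the cover has to separate the two branches at each remaining node. This turns out to be a condition on cross-ratios, and we begin by finding a rational curve which satisfies it.

Let $C$ be an irreducible rational curve with $g$ nodes, and let $p_i,q_i\in\PP^1$ be the preimages of the $i$-th node in the normalization. For $i\neq l$, set
$$c_{il}:=\frac{(p_l-p_i)(q_l-q_i)}{(p_l-q_i)(q_l-p_i)}\in\CC^*.$$
We say that $C$ is \emph{non-resonant} if
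\begin{equation}\label{eq:nonres}
\prod_{i\in I}c_{il}^{\epsilon_i}\neq1
\end{equation}
for every non-empty $I\subset\{1,\dots,g\}$, every $\epsilon\in\{\pm1\}^I$ and every $l\notin I$.

\begin{lem}\label{lem:rational}
For each $g\geq2$, there is a K3 surface $S$ with $\Pic(S)=\ZZ L$ and $L^2=2g-2$, such that $|L|$ contains a non-resonant rational curve with $g$ nodes.
\end{lem}
\begin{proof}
We start on a Kummer surface, where the cross-ratios can be computed. Write $g=2d-2$ or $g=2d-1$, with $d\geq2$. An isogeny of degree $d$ between two elliptic curves descends to a map $\tau\colon\PP^1\to\PP^1$ between their quotients by $\pm1$. Let $x_1,\dots,x_4$ and $y_1,\dots,y_4$ be the images of the $2$-torsion points in the source and in the target. Since the isogeny is \'etale,
\begin{equation}\label{eq:lattes}
\tau^*(y_1+\dots+y_4)=x_1+\dots+x_4+2(a_1+\dots+a_{2d-2}),
\end{equation}
and the points on the right hand side are distinct. Choose a coordinate $x$ with $x_4=\infty$.

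For general $\lambda\in\CC$, consider the double cover of $\PP^1\times\PP^1$ branched along the eight lines
$$x=x_1,\ x_2,\ x_3,\ \lambda\qquad\text{and}\qquad y=y_1,\ y_2,\ y_3,\ y_4.$$
Its minimal resolution $S_\lambda$ is a K3 surface. Let $C_0\subset S_\lambda$ be the strict transform of the graph of $\tau$. By \eqref{eq:lattes}, the graph meets the branch curve as follows.
\begin{itemize}
\item It is transversal to it over $x=\lambda$ and $x=\infty$.
\item It is simply tangent to it over each $a_i$.
\item Over each of $x_1,x_2,x_3$, it passes through a node and is transversal to both branches.
\end{itemize}
Hence the normalization of $C_0$ is the rational curve $u^2=x-\lambda$, and the singularities of $C_0$ are $2d-2$ nodes lying over the points $a_i$. The exceptional curve $R$ over $(x_1,\tau(x_1))$ meets $C_0$ transversally in the two points $u=\pm\sqrt{x_1-\lambda}$.

If $g=2d-2$, we set $D=C_0$. If $g=2d-1$, we set $D=C_0+R$ and $a_g=x_1$. In both cases $D$ is a nodal curve of arithmetic genus $g$. It has intersection number $1$ with the ramification curve over $x=\lambda$, so its class is primitive.

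Consider the $g$ pairs of points $p_i=\sqrt{a_i-\lambda}$, $q_i=-p_i$ on the $u$-line. Their cross-ratios are
$$c_{il}=\left(\frac{p_l-p_i}{p_l+p_i}\right)^2.$$
Suppose that one of the products in \eqref{eq:nonres} is identically $1$ as a function of $\lambda$, and choose $i\in I$. Analytic continuation in $\lambda$ around $a_i$ changes the sign of $p_i$ alone. It inverts $c_{il}$ and preserves the other factors. It follows that $c_{il}^2=1$ identically, so $p_i/p_l$ is constant. This is impossible as $a_i\neq a_l$. We can therefore fix $\lambda$ such that all the inequalities \eqref{eq:nonres} hold.

We now deform $S_\lambda$ in the usual way, cf.~\cite[Chapter 13]{H3}. Let $\widetilde D\to S_\lambda$ be the stable map of genus $0$ obtained by normalizing all nodes of $D$, except one point of $C_0\cap R$ when $g$ is odd. Since rational curves on a K3 surface do not move, it is an isolated point of the space of stable maps to $S_\lambda$. The space of genus $0$ stable maps to the fibers over $\Def(S_\lambda)$ has dimension at least $19$ at this point. It lies over the $19$-dimensional locus $\Def(S_\lambda,[D])$, and hence surjects onto it.

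A very general point of that locus is a surface $S$ with $\Pic(S)=\ZZ L$, where $L$ is the deformation of $[D]$. All curves in $|L|$ are integral, so the deformed map has source $\PP^1$. The map $\widetilde D\to S_\lambda$ is locally an embedding and has exactly $g$ double points, all of them transversal. The same then holds for the deformed map. As $S$ tends to $S_\lambda$, the preimages of the double points tend to the configuration $(\PP^1;p_1,q_1,\dots,p_g,q_g)$ in $M_{0,2g}$. Indeed, for odd $g$ the component $R$ carries only one of these $2g$ points, so it is contracted by stabilization. The conditions \eqref{eq:nonres} are open, so they hold for $S$ close to $S_\lambda$.
\end{proof}

\begin{prop}\label{prop:curves}
Let $(S,L)$ be as in Lemma \ref{lem:rational}, let $1\leq\gamma\leq\min(g,m)$, and let $E=\CC^*/q^{\ZZ}$ with $|q|>0$ sufficiently small. Then $S\times E$ contains at least
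$$2^\gamma\binom{g}{\gamma}\binom{m-1}{\gamma-1}$$
smooth connected curves $\Gamma$ of genus $\gamma$ and class $(L,m[E])$ with $h^0(N_{\Gamma/S\times E})=1$, no two of which differ by a translation of $E$.
\end{prop}
\begin{proof}
Let $C\in|L|$ be a non-resonant rational curve. We construct one curve $\Gamma$ for each choice of a subset $I\subset\{1,\dots,g\}$ with $\gamma$ elements, signs $(\epsilon_i)_{i\in I}$, and positive integers $(m_i)_{i\in I}$ with sum $m$. The number of such choices is the number in the statement.

\smallskip
\emph{Smoothing the nodes.} The tangent space to $|L|$ at $C$ is $H^0(C,\omega_C)$. It has the basis
$$\eta_i=d\log\frac{u-p_i}{u-q_i},\qquad i=1,\dots,g,$$
so evaluation at the nodes is an isomorphism $H^0(C,\omega_C)\to\CC^g$. Hence the smoothing parameters $t_1,\dots,t_g$ of the nodes are local coordinates on $|L|$. Let $V$ be a small polydisc in the locus where $t_l=0$ for all $l\notin I$. Normalizing the nodes with $l\notin I$, we get a family of maps
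$$\nu_t\colon\Gamma_t\to S,\qquad t\in V.$$
If $t_i\neq0$ for all $i\in I$, then $\Gamma_t$ is smooth and connected of genus $\gamma$. In this case $\nu_t$ is an immersion, and it only identifies the pairs of points $p_l(t),q_l(t)$ with $l\notin I$.

Choose a symplectic basis $(A_i,B_i)_{i\in I}$ of $H_1(\Gamma_t,\ZZ)$, where $A_i$ is the vanishing cycle around $p_i$. Let $\omega_i$ be the holomorphic differentials with $\int_{A_r}\omega_i=2\pi\sqrt{-1}\,\delta_{ir}$, and put
$$Q_{ir}=\exp\int_{B_r}\omega_i\qquad(i,r\in I).$$
We use the classical description of periods near a nodal curve, see \cite[Chapter III]{F}. The forms $\omega_i$ extend over $V$ as sections of the relative dualizing sheaf, and $\omega_i=\eta_i$ at $t=0$. The functions $Q_{ir}$ for $i\neq r$, and the functions $Q_{rr}/t_r$, extend to holomorphic units on $V$. It follows that
$$s_r:=\prod_{i\in I}Q_{ir}^{\epsilon_i\epsilon_r}$$
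is $t_r$ times a unit, so that $(s_r)_{r\in I}$ is a system of coordinates at $0\in V$. For small $q$, we let $t\in V$ be the point defined by
\begin{equation}\label{eq:solve}
s_r=q^{m_r}\qquad(r\in I).
\end{equation}
All its coordinates $t_r$, $r\in I$, are non-zero, and $t\to0$ as $q\to0$.

\smallskip
\emph{The map to $E$.} Set $\omega=\sum_{i\in I}\epsilon_i\omega_i$. Its period over $A_r$ is $2\pi\sqrt{-1}\,\epsilon_r$. By \eqref{eq:solve}, its period over $B_r$ is $\epsilon_rm_r\log q$ modulo $2\pi\sqrt{-1}\,\ZZ$. So $\exp\int\omega$ defines a morphism
$$\varphi\colon\Gamma_t\to E.$$
Let $A,B$ be the symplectic basis of $H_1(E,\ZZ)$ on which $dz/z$ has periods $2\pi\sqrt{-1}$ and $\log q$. Then $\varphi_*A_r=\epsilon_rA$ and $\varphi_*B_r\in\epsilon_rm_rB+\ZZ A$. Therefore
$$\deg\varphi=\sum_{r\in I}\varphi_*A_r\cdot\varphi_*B_r=\sum_{r\in I}m_r=m.$$

\smallskip
\emph{The embedding.} For $l\notin I$, the point $\varphi(p_l(t))/\varphi(q_l(t))\in E$ is represented by $\exp\int_{q_l(t)}^{p_l(t)}\omega\in\CC^*$, where the path stays away from the nodes that are smoothed. As $q\to0$, this number tends to
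$$\exp\int_{q_l}^{p_l}\sum_{i\in I}\epsilon_i\eta_i=\prod_{i\in I}c_{il}^{\epsilon_i}\in\CC^*\setminus\{1\}.$$
So it does not belong to $q^\ZZ$ when $q$ is small. Thus $(\nu_t,\varphi)$ is an injective immersion. Its image $\Gamma\subset S\times E$ is a smooth curve of genus $\gamma$ and class $(L,m[E])$.

\smallskip
\emph{Rigidity.} Since $\nu_t$ is an immersion, there is an exact sequence
$$0\to\varphi^*T_E\to N_{\Gamma/S\times E}\to N_{\nu_t}\to0,$$
and $N_{\nu_t}\cong\omega_{\Gamma_t}$ by adjunction. The tangent space $T_tV$ consists of the sections of the dualizing sheaf of $\nu_t(\Gamma_t)$ which vanish at the nodes. So the natural map $T_tV\to H^0(N_{\nu_t})$ is an isomorphism.

Take a first order deformation of $\Gamma$, and let $\zeta\in T_tV$ be its image. Then $\varphi$ extends to the first order deformation of $\Gamma_t$ in the direction $\zeta$. The pullback of $dz/z$ is a relative differential with constant periods. Its $A$-periods show that it equals $\sum\epsilon_i\omega_i$, and then its $B$-periods show that $ds_r(\zeta)=0$ for all $r\in I$. Hence $\zeta=0$, and $H^0(N_{\Gamma/S\times E})=H^0(\varphi^*T_E)=\CC$.

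Finally, the curve $\Gamma$ up to translation determines $t$ and $\omega$. These determine $I=\{i\mid t_i\neq0\}$, the signs $\epsilon_r$ and, by \eqref{eq:solve}, the integers $m_r$. So different choices give curves which are not translates of each other.
\end{proof}

A curve $\Gamma$ as in Proposition \ref{prop:curves} is finite and flat of degree $m$ over $E$, so it defines a map
$$f_\Gamma\colon E\to S^{[m]}.$$
The scheme of maps $E\to S^{[m]}$ is an open subscheme of the Hilbert scheme of $S\times E$. Comparing tangent spaces, we get $H^0(f_\Gamma^*T_{S^{[m]}})=H^0(N_{\Gamma/S\times E})$. So $f_\Gamma$ is rigid.

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
Proposition \ref{prop:curves} gives the required curve on one product $S\times E$. The class of $f_\Gamma$ remains a Hodge class when $(S,L)$ is deformed. So by Lemma \ref{lem:deform}, the curve $\Gamma$ deforms to all nearby products, and it stays smooth with $h^0(N_{\Gamma/S\times E})=1$. The existence of such a curve is a constructible condition on the irreducible moduli space of triples $(S,L,E)$. Hence it holds for the general triple.
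\end{proof}

\section{Elliptic curves of minimal degree}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:count}]
The given component of the moduli space is dominated by $x\mapsto X_b(x)$, for some lattice $N$ and some primitive $b\in N$. Choose a basis $a,a'$ of $N$ with Gram matrix \eqref{eq:gram}, and set
$$\gamma=k+1\leq\min(g,m),\qquad \rho=2^k\binom{g}{k+1}\binom{m-1}{k}\geq1.$$
By Proposition \ref{prop:curves}, there are a K3 surface $(S,L)$ of genus $g$, an elliptic curve $E$, and $2\rho$ rigid maps $f_\Gamma\colon E\to S^{[m]}$ which are distinct modulo translations.

Let us compute their class. We view $S^{[m]}$ as the moduli space of ideal sheaves, with Mukai vector $v=(1,0,1-m)$. The map $f_\Gamma$ is induced by the ideal sheaf $\mathcal I_\Gamma$ on $S\times E$. The complex $Rp_{S*}\oo_{S\times E}$ has Mukai vector $0$, so $Rp_{S*}\mathcal I_\Gamma$ has Mukai vector $-w$, where
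$$w:=v(p_{S*}\oo_\Gamma)=(0,L,\chi(\oo_\Gamma))=(0,L,-k).$$
As in \eqref{eq:class}, the class of $f_\Gamma$ is $\pm w$ modulo $v$. We have
$$v^2=2m-2,\qquad(v,w)=k,\qquad w^2=2g-2,$$
and $\ZZ v+\ZZ w$ is a primitive sublattice because $L$ is primitive. By the uniqueness of the embedding of $N$, there is an isometry from the Mukai lattice of $S$ to $\tL$ which sends $v$ to $a$ and $w$ to $a'$.

The period map now identifies $\Def(S^{[m]},f_{\Gamma*}[E])$ with a small open subset of $\Omega_N$. At a very general point $x$ of this subset, the Picard group of the deformed manifold is $\ZZ h_a$. Since $h_a^2>0$, this manifold is projective \cite{H1}, and it is $X_a(x)$. By Lemma \ref{lem:deform}, our $2\rho$ maps deform to rigid maps $E'\to X_a(x)$ for all $E'$ close to $E$. They remain distinct modulo translations. Their class is effective and generates $N/\ZZ a$, so it is $\beta_{X_a(x)}$ by \eqref{eq:beta}.

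For general $E'$, the translations have index $2$ in $\Aut(E')$. So $j$ has degree at least $\rho$ on $Z(X_a(x))$. This holds for a Zariski dense set of $x\in\mathbb D_N$. By Corollary \ref{cor:open}, the degree of $j$ on $Z(X_b(x))$ is then at least $\rho$ for general $x$. This proves Corollary \ref{cor:count} and the first assertion of Theorem \ref{thm:main}. The second assertion follows from Lemma \ref{lem:smooth}.
\end{proof}

\begin{rem}
The passage to a partner cannot be omitted from this argument. Take $N=A_2$ and $b^2=14$, so that $X_b(x)$ is of $K3^{[8]}$-type. Applying Theorem \ref{thm:threefold} directly to $S^{[8]}$ would require a basis $b,b'$ of $N$ with $0\leq(b,b')\leq\min(7,b'^2/2)$. The equation $14b'^2-(b,b')^2=3$, together with $0\leq(b,b')\leq7$, forces $(b,b')=5$ and $b'^2=2$. So there is no such basis. The curves on this $16$-dimensional manifold are obtained instead from a partner of dimension $4$, the Fano variety of lines on a cubic fourfold.
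\end{rem}

\end{document}
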